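\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\ovl{\overline}
\def\Mov{\operatorname{Mov}}
\def\Nef{\operatorname{Nef}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Sing{\operatorname{Sing}}
\def\Sym{\operatorname{Sym}}
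\def\codim{\operatorname{codim}}
\def\diag{\operatorname{diag}}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\SO{\operatorname{SO}}

\begin{document}

\title[The number of crepant resolutions]
{The number of crepant resolutions of a 3-dimensional quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G\subset\SL(3,\bC)$ be a finite group with $k$ conjugacy classes and let $N(G)$ be the number of projective crepant resolutions of $\bC^3/G$. We determine the order of growth of $\log N(G)$ for all $G$. Outside three classical series it is linear in $k$, and for irreducible $G$ we have $2^{k-o(k)}\le N(G)\le 3.08^{k+o(k)}$. We also show that the chambers of the movable cone are cut out by polynomially many hyperplanes, and that a resolution is determined by its second Chern class.
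\end{abstract}

\maketitle

\section{Introduction}

A du Val singularity has exactly one crepant resolution, and the McKay correspondence describes it in terms of the group. For a finite group $G\subset\SL(3,\bC)$ a projective crepant resolution of $\bC^3/G$ still exists \cite{BKR}, and its exceptional divisors are still indexed by conjugacy classes \cite{ItoReid}. Uniqueness, however, fails. One is led to ask how large the number $N(G)$ of projective crepant resolutions is, and how these resolutions are related.

There are good answers for two classes of groups. If $G$ is abelian, the resolutions are the regular unimodular triangulations of a lattice triangle. They are governed by the secondary polytope \cite{GKZ}, and exponential estimates for numbers of lattice triangulations are given in \cite{Anclin,KaibelZiegler}. If $G$ has no elements of age~2, the singularity is compound du Val and the resolutions correspond to chambers of a hyperplane arrangement \cite{Pinkham,Wemyss}; see \cite{NdCS} for explicit counts. Hyperplane arrangements also count the resolutions of symplectic quotient singularities \cite{Namikawa,Bellamy}.

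Much less is known about the remaining groups, which form the majority. By \cite{CrawIshii,Yamagishi} every projective crepant resolution is a moduli space of $G$-constellations. Counting possible chambers of stability parameters then gives $\log N(G)=O(k^2)$, where $k=k(G)$ is the number of conjugacy classes. Donten-Bury and Grab \cite{DG} proposed to study the set of all resolutions through the Cox ring and the chamber decomposition of the movable cone. With the help of a computer they found $N(G)=4$, $5272$ and $755$ for three irreducible groups of orders $21$, $27$ and $54$.

Our aim is to describe this decomposition, and to find the order of growth of $N(G)$, for all groups at once. Three series of groups have few resolutions. We call $G$ \emph{special} if it is conjugate to one of the following:
\begin{itemize}
\item a subgroup of $\SL(2,\bC)\times\{1\}$;
\item a group of matrices $\diag(s,s,s^{-2})$;
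\item a dihedral subgroup of $\SO(3)$.
\end{itemize}
In the first two cases $N(G)=1$. For the dihedral group of order $2n$ one has $N(G)=l+1$ if $n=2l+1$ and $N(G)=(l+1)^2$ if $n=2l$, see \cite{NdCS,DG}. We prove that everywhere else the growth is exponential: there are absolute constants $a_1,a_2>0$ such that
\begin{equation}\label{eq_main}
a_1k-a_2\ \le\ \log N(G)\ \le\ a_2k\qquad\text{for every non-special }G
\end{equation}
(Corollary~\ref{cor_main}). For irreducible representations, the hardest case for the methods of \cite{DG}, we obtain the explicit estimate
\begin{equation}\label{eq_irr}
2^{\,k-O(\sqrt k\log k)}\ \le\ N(G)\ \le\ \Big(\frac{16}{3\sqrt3}\Big)^{k+O(\sqrt k\log k)}
\end{equation}
(Theorem~\ref{thm_irreducible}). Here $16/(3\sqrt3)=3.079\ldots$

The upper bounds come from a description of the set of resolutions which needs no generators of the Cox ring. For every $G$, the chambers of the movable cone are the regions of a hyperplane arrangement (Theorem~\ref{thm_arrangement}), and the number of hyperplanes is bounded by a fixed power of $|G|$ (Theorem~\ref{thm_polynomial}). Thus any two resolutions are linked by polynomially many flops, although there are exponentially many resolutions. Moreover, a resolution is determined by the degrees of its second Chern class on the exceptional divisors (Corollary~\ref{cor_structure}). On the compact divisors these degrees are confined to a small simplex, whose lattice points we count. In the abelian case the degrees record the valences of the vertices of a triangulation, so the second Chern class plays the part of the vector of Gelfand, Kapranov and Zelevinsky.

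Several ingredients are known. The behaviour of $c_2$ under flops and the inequality $c_2\cdot E\ge-6$ are taken from Wilson's work on compact Calabi--Yau threefolds \cite{WilsonGW,WilsonBounded}. Theorem~\ref{thm_arrangement} is deduced from Koll\'ar's construction of flops \cite{KollarFlops}. It globalises the compound du Val picture, and it is also what the transformation rule for Gopakumar--Vafa invariants suggests, cf.\ \cite{NabijouWemyss,GHMMR}. The lower bounds use the strip triangulations of \cite{KaibelZiegler}.

We do not obtain a closed formula for $N(G)$ in terms of the group, and we do not know whether $N(G)^{1/k}$ converges along irreducible groups. The upper bounds say nothing about non-projective resolutions.

Section~\ref{section_methods} collects the tools. In section~\ref{section_chambers} we describe the chamber decomposition, and in section~\ref{section_upper} we prove the general upper bound. Sections~\ref{section_reducible} and~\ref{section_irreducible} treat reducible and irreducible representations respectively.

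\section{Description of the methods}\label{section_methods}

Throughout, $G\subset\SL(3,\bC)$ is a nontrivial finite group, $R=\bC[x,y,z]^G$, $Y=\Spec R$, and $\mathfrak m\subset R$ is the ideal of the origin. All constants implied by $O(\cdot)$ are absolute.

\subsection{Resolutions and the cone of movable divisors}

\begin{definition}
A \textbf{partial resolution} is a projective crepant birational morphism $Y'\to Y$ with $Y'$ normal. It is a \textbf{resolution} if $Y'$ is smooth. By $N(G)$ we denote the number of resolutions up to isomorphism over $Y$.
\end{definition}

An element $g\in G$ is \textbf{junior} if its eigenvalues are $e^{2\pi iv_j}$ with $0\le v_j<1$ and $v_1+v_2+v_3=1$. Let $\nu_g$ be the monomial valuation with weights $v_j$ in coordinates diagonalizing $g$. For a nonzero homogeneous $f\in R$ we have $\nu_g(f)\le\deg f$, and $\nu_g(f)>0$ if and only if $f$ vanishes on the fixed space of $g$.

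Let $J$ be the set of junior conjugacy classes. By \cite{ItoReid} the exceptional prime divisors $E_g$ of any resolution are indexed by $g\in J$, and $\ord_{E_g}=\nu_g$ on $R$. We write $J=J_c\sqcup J_n$, where $J_c$ consists of the classes without eigenvalue~1. For $g\in J_c$ the divisor $E_g$ is compact, and for $g\in J_n$ it lies over the image of the fixed line of $g$. Put $r=|J_c|$ and $b=|J_n|$. The classes of age~2 are the inverses of those in $J_c$, so
\begin{equation}\label{eq_classes}
k=1+2r+b.
\end{equation}

All resolutions are isomorphic in codimension~1. Since $Y$ is $\bQ$-factorial, they share the space $N^1=\bigoplus_{g\in J}\bR E_g$ of divisor classes and the movable cone $\Mov\subset N^1$. We identify a curve class $\beta$ with the vector $(E_g\cdot\beta)_{g\in J}$.

The common Cox ring of the resolutions is finitely generated, and every partial resolution has a $\bQ$-factorial terminalization \cite{BCHM}. These terminalizations are smooth, because flops preserve smoothness in dimension~3 \cite[Thm~2.4]{KollarFlops}. This gives the following standard facts, see \cite{HuKeel}, \cite{Reid} and \cite[Sect.~2.2]{DG}.

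\begin{proposition}\label{prop_standard}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The assignment $X\mapsto\Nef(X)$ is a bijection from the set of resolutions to the set of maximal cones of a finite rational fan with support $\Mov$.
\item Every partial resolution is dominated by a resolution.
\item If a rational class $D$ in the interior of $\Mov$ is nef on $X$, then it defines a small contraction $X\to Y_D$. The variety $Y_D$ has isolated compound du Val singularities. The resolutions on which $D$ is nef are those which dominate $Y_D$.
\end{enumerate}
\end{proposition}

The cones $\Nef(X)$ are called \textbf{chambers}. A facet shared by two chambers is a \textbf{wall}; the corresponding resolutions differ by a flop.

We will need to extend resolutions from open subsets. For a nonzero ideal sheaf $\cI$ on a partial resolution put $Z(\cI)=\sum_F\ord_F(\cI)F$, where $F$ runs over the prime divisors of a resolution.

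\begin{lemma}\label{lemma_extension}
Let $Y'$ be a partial resolution, $P$ an ample Cartier divisor and $\cI\ne0$ an ideal sheaf on $Y'$. Let $U\subset Y'$ be an open set over which the normalized blow-up $U'\to U$ of $\cI$ is crepant. Then for $n\gg0$ the class $D=nP-Z(\cI)$ is movable. Every resolution $X$ on which $D$ is nef dominates $Y'$, and its restriction $X_U$ over $U$ dominates $U'$.
\end{lemma}

\begin{proof}
For large $n$ the sheaf $\cI\otimes\cO(nP)$ is globally generated, so $D$ is movable. The fan is finite and $D/n$ tends to $P$. Hence for $n\gg0$ every chamber containing $D$ contains $P$, and $X$ dominates $Y'$.

Let $p\colon W\to X_U$ and $q\colon W\to U'$ be proper birational morphisms from a smooth variety. Write $\cI\cO_W=\cO(-Z_W)$ and $Z=Z(\cI)$. Both $-Z_W$ and $-p^*Z$ are nef over $U$. They have the same push-forward to $X_U$. They also have the same push-forward to $U'$, because by crepancy every prime divisor of $U'$ appears on $X_U$. The first is pulled back from $U'$ and the second from $X_U$, so the negativity lemma \cite[Lem.~3.39]{KollarMori}, applied to $p$ and to $q$, gives $Z_W=p^*Z$. As $-Z_W$ comes from a relatively ample divisor on $U'$, the morphism $q$ contracts all curves contracted by $p$. Thus $q$ factors through $p$.
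\end{proof}

\subsection{Flops and the second Chern class}

The next lemma is Koll\'ar's construction of flops \cite[Sect.~2]{KollarFlops}.

\begin{lemma}\label{lemma_involution}
Let $X\to Y_D$ be as in Proposition~\ref{prop_standard}(3). There is a resolution $X^-$ dominating $Y_D$ with the following property. Over a small analytic neighbourhood of each singular point of $Y_D$ there is an isomorphism $X\simeq X^-$, covering an involution of the neighbourhood, which takes every contracted curve $C$ to a curve $C^-$ with
$$B\cdot C^-=-B\cdot C\qquad\text{for all }B\in N^1.$$
If $D$ lies in the relative interior of a wall, then $X^-$ is the flop of $X$.
\end{lemma}

\begin{proof}
A compound du Val germ is a double cover of a smooth germ. Let $\iota$ be the covering involution. For a Weil divisor $B$ the sum $B+\iota^*B$ is pulled back from the smooth germ, so it is principal. If $P$ is ample on $X$, then $X=\Proj_{Y_D}\bigoplus_{n\ge0}\cO(nP)$. Put $X^-=\Proj_{Y_D}\bigoplus_{n\ge0}\cO(-nP)$. Since $\iota^*P\sim-P$ locally, $\iota$ lifts to a local isomorphism $X\simeq X^-$. Thus $X^-$ is a smooth small modification of $Y_D$, and $B\cdot C^-=\iota^*B\cdot C=-B\cdot C$.
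\end{proof}

The homotheties of $\bC^3$ act on every resolution and preserve each of its finitely many flopping curves. So these curves lie over the origin, and all resolutions agree over $Y\setminus\{0\}$. Fix a smooth compactification of one resolution. Replacing the fibre over the origin, we obtain a compact complex manifold $\ovl X\supset X$ for every resolution $X$.

\begin{definition}
The \textbf{Chern vector} of $X$ is the linear form $c(X)$ on $N^1$ given by $c(X)\cdot E_g=c_2(\ovl X)\cdot\ovl E_g$.
\end{definition}

For $g\in J_c$ this is just $c_2(X)\cdot E_g$. We recall how it changes under a flop. The formula is local around the flopping curves, and is proved in that form in \cite[Sect.~2, formula (2.1.2)]{WilsonGW}.

\begin{proposition}\label{prop_flop}
Let $X\dashrightarrow X^+$ be the flop across a wall. A neighbourhood of the flopping locus has a small deformation in which this locus splits into disjoint $(-1,-1)$-curves $C_1,\ldots,C_n$, where $n\ge1$. Their classes are positive multiples of the class of a flopping curve, and
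$$c(X^+)=c(X)+2\gamma,\qquad\gamma=[C_1]+\cdots+[C_n].$$
\end{proposition}

We call $\pm\gamma$ the \textbf{jump} of the wall. It is a nonzero integral vector orthogonal to the wall, and $\gamma$ is nonnegative on $\Nef(X)$.

\subsection{Finite subgroups of $\SL(3,\bC)$}\label{section_groups}

By the classification \cite{MBD}, up to conjugacy $G$ is of one of three kinds.
\begin{itemize}
\item \emph{Monomial}: $G$ permutes the coordinate axes. We denote by $A$ the subgroup of diagonal matrices and put $K=G/A\subset S_3$.
\item \emph{Reducible polyhedral}: $G\subset\GL(2,\bC)\times\bC^*$, and its image in $\PGL(2,\bC)$ is $A_4$, $S_4$ or $A_5$.
\item \emph{Primitive}: there are finitely many such groups.
\end{itemize}

\begin{lemma}\label{lemma_groups}
There is an integer $d$, independent of $G$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $k\le|G|\le dk$.
\item If $G$ is not monomial, then $b\le d$.
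\item There is a nonconstant homogeneous $f_0\in R$ of degree at most $d$ such that $\nu_g(f_0)=0$ for at most $d$ classes $g\in J$. If $G$ is monomial, one can take $f_0=(xyz)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may ignore the primitive groups. Every other group has a normal abelian subgroup of index at most $60$, which gives (1).

Let $G$ be reducible polyhedral. Each coset of the central subgroup of matrices $\diag(s,s,s^{-2})$ contains at most four elements with eigenvalue~1, so $b\le240$. The binary polyhedral group has an invariant $F(x,y)$ of degree $e=6$, $8$ or $12$. Then $f_0=Fz^{e/2}$ is $G$-invariant, and $\nu_g(f_0)>0$ for all $g\in J_c$.

Let $G$ be monomial and $\nu_g((xyz)^2)=0$. Then $g$ fixes a vector with nonzero coordinates, so it is diagonally conjugate to a permutation matrix. Since $\det g=1$, the permutation is a 3-cycle. The number of $A$-conjugacy classes in the coset $gA$ equals the order of the centralizer of $g$ in $A$, which consists of scalars. Hence there are at most six such classes.
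\end{proof}

For a monomial group we use toric geometry. Let
$$\Lambda=\{v\in\bR^3:\diag(e^{2\pi iv_1},e^{2\pi iv_2},e^{2\pi iv_3})\in A\}.$$
By lattice points we mean the points of $\Lambda$ in the plane $v_1+v_2+v_3=1$. Areas in this plane are normalized so that a unimodular triangle has area $1/2$. The triangle $\Delta$ with vertices $e_1,e_2,e_3$ then has area $|A|/2$.

A subdivision $\Sigma$ of a lattice polygon $Q$ into lattice polygons defines a crepant morphism of toric varieties $U_\Sigma\to U_Q$, and $U_\Delta=\bC^3/A$. The group $K$ acts on the torus $T=(\bC^*)^3/A$ by permutations composed with translations. If $Q$ is $K$-invariant and $\Sigma$ is defined by a $K$-invariant height function, then this action extends to $U_\Sigma$ and $U_Q$. It preserves the form $dx\wedge dy\wedge dz$, which generates their canonical sheaves. Hence $U_\Sigma/K\to U_Q/K$ is projective and crepant.

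\section{The chamber decomposition}\label{section_chambers}

\subsection{Walls and hyperplanes}

\begin{theorem}\label{thm_arrangement}
Let $\cA$ be the set of hyperplanes spanned by walls. For each $H\in\cA$ the cone $H\cap\Mov$ is a union of walls, and all of them have the same jump. In particular, the chambers are the regions into which $\cA$ cuts $\Mov$.
\end{theorem}

\begin{proof}
Let $F$ be a cone of codimension~2 of the fan whose relative interior lies in the interior of $\Mov$. Take a rational class $D$ in the relative interior of $F$. The chambers containing $F$ project to a complete fan in the plane $N^1/\langle F\rangle$. The image of $\Nef(X)$ is the cone of classes which are nonnegative on the curves contracted by $X\to Y_D$. By Lemma~\ref{lemma_involution}, the image of $\Nef(X^-)$ is the opposite cone. Thus every wall containing $F$ is continued on the other side of $F$ by a wall in the same hyperplane.

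The local isomorphisms $X\simeq X^-$ identify the flopping contractions belonging to two such opposite walls. Use them to transport the deformation of Proposition~\ref{prop_flop} from $X$ to $X^-$. The classes $[C_i]$ change sign, so the two walls have the same jump.

Now fix $H\in\cA$. From the intersection of $H$ with the interior of $\Mov$ remove all cones of the fan of codimension at least~3. What remains is a connected set $H^\circ$. Suppose that a point of $H^\circ$ belongs to a wall contained in $H$. It lies in the relative interior of this wall or of a cone $F$ as above. In both cases it has a neighbourhood in $H$ covered by walls with the same jump. So the union of the walls in $H$ with a given jump is open and closed in $H^\circ$, and the theorem follows.
\end{proof}

For $H\in\cA$ let $\beta_H(X)$ be the primitive integral vector which is orthogonal to $H$ and nonnegative on $\Nef(X)$. The jump along $H$ is $\pm n_H\beta_H(X)$ for a positive integer $n_H$. By Proposition~\ref{prop_flop}, the form $c(X)+\sum_Hn_H\beta_H(X)$ does not change under flops. Calling it $c_0$, we get
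\begin{equation}\label{eq_zonotope}
c(X)=c_0-\sum_{H\in\cA}n_H\beta_H(X).
\end{equation}

\begin{lemma}\label{lemma_minimum}
Choose positive numbers $n'_H$ and put $c'(X)=c_0-\sum_Hn'_H\beta_H(X)$. For $D\in\Mov$, the resolutions which minimize $c'(X)\cdot D$ are exactly those on which $D$ is nef.
\end{lemma}

\begin{proof}
We have $c'(X)\cdot D\ge c_0\cdot D-\sum_Hn'_H|\beta_H(X)\cdot D|$, and the right-hand side does not depend on $X$. Equality holds if and only if $\beta_H(X)\cdot D\ge0$ for all $H$. By Theorem~\ref{thm_arrangement} this means $D\in\Nef(X)$.
\end{proof}

\begin{corollary}\label{cor_structure}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Resolutions with the same Chern vector are isomorphic over $Y$.
\item The least number of flops linking $X$ to $X'$ is the number of hyperplanes of $\cA$ separating their chambers. If $P$ is ample on $X'$, then every maximal sequence of flops of $P$-negative extremal rays starting at $X$ has this length and ends at $X'$.
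\item We have $N(G)=\sum_S(-1)^{|S|-\codim\bigcap S}$, where the sum is over the subsets $S\subset\cA$ such that $\bigcap S$ meets the interior of $\Mov$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) apply Lemma~\ref{lemma_minimum} to $c'=c$ and an ample class. For (2) note that a flop crosses exactly one hyperplane, and a $P$-negative flop crosses one which separates the current chamber from $P$. Such a flop exists as long as the movable class $P$ is not nef. Part (3) is the formula for the number of regions of an arrangement in an open convex set \cite{Zaslavsky}.
\end{proof}

\begin{example}
For the trihedral group of order 21 there is a central chamber adjacent to three others, and there are no further walls \cite[Sect.~5.1]{DG}. So $\cA$ consists of three hyperplanes, no two of which meet inside $\Mov$, and (3) reads $N(G)=1+3$.
\end{example}

\subsection{The number of hyperplanes}

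\begin{theorem}\label{thm_polynomial}
We have $|\cA|\le|G|^{O(1)}$, and all coordinates of the vectors $\beta_H(X)$ are at most $12|G|$ in absolute value. In particular, any two resolutions are linked by at most $|G|^{O(1)}$ flops.
\end{theorem}

The reason is that an invariant of low degree restricts the classes of flopping curves on all resolutions simultaneously.

\begin{lemma}\label{lemma_small}
If $C$ is a flopping curve on a resolution $X$ and $f\in R$ is nonzero and homogeneous, then
$$\sum_{g\in J}\nu_g(f)\,|E_g\cdot C|\le12\deg f.$$
\end{lemma}

\begin{proof}
The curve $C$ is a smooth rational curve with normal bundle $N_C$ of type $(-1,-1)$, $(0,-2)$ or $(1,-3)$, see \cite{Laufer,Pinkham}. Let $\mu_g\ge0$ be the multiplicity of $E_g$ along $C$. The leading term of the equation of $E_g$ is a nonzero map $\cO(-E_g)|_C\to\Sym^{\mu_g}N_C^\vee$. Hence $-E_g\cdot C\le3\mu_g$.

The multiplicity of $f$ at any point of $\bC^3$ is at most $\deg f$, so the pair $(\bC^3,\frac1{\deg f}\div f)$ is log canonical. The quotient map is \'etale in codimension~1, so $(Y,\frac1{\deg f}\div f)$ is log canonical too \cite[Prop.~5.20]{KollarMori}. The exceptional divisor of the blow-up of $C$ has log discrepancy~2 over $Y$. Therefore
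$$\sum_g\nu_g(f)\mu_g\le\ord_C(f)\le2\deg f.$$
Thus the terms with $E_g\cdot C<0$ contribute at most $6\deg f$. The terms with $E_g\cdot C>0$ are bounded in the same way, using the curve $C^-$ on the flop given by Lemma~\ref{lemma_involution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_polynomial}]
Each $H\in\cA$ is orthogonal to a flopping curve $C$, whose class is a nonzero integral multiple of $\beta_H(X)$. For $g\in J$ take a linear form vanishing on the fixed space of $g$, and let $f$ be the product of its $G$-translates. Lemma~\ref{lemma_small} gives $|E_g\cdot C|\le12|G|$.

Now apply the lemma to the invariant $f_0$ of Lemma~\ref{lemma_groups}. Outside a fixed set of at most $d$ coordinates, the absolute values of the coordinates of $[C]$ add up to at most $12d$. Hence $|\cA|\le(2|J|+1)^{12d}(24|G|+1)^d$. The last claim follows from Corollary~\ref{cor_structure}(2).
\end{proof}

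\section{The upper bound}\label{section_upper}

\begin{theorem}\label{thm_upper}
For every finite group $G\subset\SL(3,\bC)$ we have $\log N(G)=O(k)$.
\end{theorem}

We first bound the coordinates of the Chern vector on the compact divisors. Each non-compact divisor will then cost a polynomial factor. For monomial groups there may be too many non-compact divisors, and we make almost all of them compact by passing to a larger singularity.

\subsection{Compact divisors}

For an effective divisor $Z$ with compact support on a resolution $X$, the Riemann--Roch formula reads
\begin{equation}\label{eq_RR}
12\chi(\cO_Z)=2Z^3+c(X)\cdot Z.
\end{equation}
For $g\in J_c$ put $z_g=\min\{\nu_g(f):f\in\mathfrak m\}$. By Lemma~\ref{lemma_groups} we have $1\le z_g\le d$.

\begin{proposition}\label{prop_simplex}
For every resolution $X$ the numbers $c(X)\cdot E_g$, $g\in J_c$, are even integers satisfying
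$$c(X)\cdot E_g\ge-6,\qquad\sum_{g\in J_c}z_g\,c(X)\cdot E_g\le12.$$
\end{proposition}

For the first inequality we follow \cite[Sect.~2]{WilsonBounded}. We use two facts on a crepant extremal contraction of a compact prime divisor $E$ in a smooth threefold with trivial canonical class.
\begin{itemize}
\item If $E$ is contracted to a point, then it is a Gorenstein del Pezzo surface, possibly non-normal, with $\chi(\cO_E)=1$ and $E^3\le9$ \cite[Thm~5.2]{Gross}.
\item If $E$ is contracted to a curve, then this curve is smooth and $E$ is a conic bundle over it \cite[Prop.~3.1]{WilsonSD}.
\end{itemize}
Both are stated there for projective Calabi--Yau threefolds, but the proofs involve only a neighbourhood of $E$; cf.\ \cite[Sect.~2.2]{Tamas} and \cite[Sect.~3]{Lutz}.

\begin{proof}[Proof of Proposition~\ref{prop_simplex}]
Evenness follows from~\eqref{eq_RR}. Let $E=E_g$ be compact, and choose $X$ so that $c(X)\cdot E$ is minimal. An effective exceptional divisor is not nef, so $E$ is negative on some extremal ray. This ray is not flopping, since by Proposition~\ref{prop_flop} the flop would decrease $c(X)\cdot E$. So its contraction is divisorial, with exceptional divisor $E$. If the image of $E$ is a point, then $c(X)\cdot E=12-2E^3\ge-6$.

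Otherwise $E$ is a conic bundle over a smooth curve $\Gamma$ of genus $q$, and $\chi(\cO_E)=1-q$. We claim that $E^3\le8(1-q)$, which gives $c(X)\cdot E\ge4q-4\ge-4$. The surface $E$ is defined in the bundle of lines $\bP(\cF)$ of a rank~3 vector bundle $\cF$ by a quadratic form $\Sym^2\cF\to\cL$. Adjunction gives
$$E^3=K_E^2=8(1-q)-(3\deg\cL-2\deg\cF).$$
If the general conic is smooth, then $3\deg\cL-2\deg\cF$ is the degree of the discriminant, and the claim follows.

If the general conic is a pair of lines, twist $\cF$ so that the kernel of the form is $\cO_\Gamma\subset\cF$. It defines a section $\sigma$ along which $E$ is singular. For any embedding of $E$ in a smooth threefold, $\mathcal{E}xt^1(\Omega_E,\cO_E)$ is the restriction of the normal bundle to the singular scheme. So the normal bundles of $E$ in $X$ and in $\bP(\cF)$ have the same degree on $\sigma$. By adjunction $K_{\bP(\cF)}\cdot\sigma=K_X\cdot\sigma=0$, that is, $\deg\cF=2q-2$. The form induced on $\cF/\cO_\Gamma$ has a discriminant of degree $2\delta\ge0$, where $\delta=\deg\cL-\deg\cF$. If $q=0$, then $\delta\ge1$ because $E$ is irreducible. Hence $3\deg\cL-2\deg\cF=3\delta+2q-2\ge0$. This proves the claim and the first inequality.

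For the second inequality we may assume $J_c\ne\emptyset$. Put $Z=Z(\mathfrak m)=\sum z_gE_g$. The class $-Z$ is movable, so it is nef on some resolution $X_0$. By Kawamata--Viehweg vanishing, $\cO_{X_0}$ and $\cO_{X_0}(-Z)$ have no higher cohomology. Their spaces of sections are $R$ and $\mathfrak m$, so $\chi(\cO_Z)=1$. Also $Z^3=Z\cdot(-Z)^2\ge0$ on $X_0$. Thus $c(X_0)\cdot Z\le12$ by~\eqref{eq_RR}. Finally, Lemma~\ref{lemma_minimum} applied to $-Z$ gives $c(X)\cdot Z\le c(X_0)\cdot Z$ for every $X$.
\end{proof}

Put $y_g=3+\frac12c(X)\cdot E_g$. The proposition says that
\begin{equation}\label{eq_y}
y_g\in\bZ_{\ge0},\qquad\sum_{g\in J_c}z_gy_g\le6+3\sum_{g\in J_c}z_g.
\end{equation}
Let $M(G)$ be the number of solutions of~\eqref{eq_y}. For $0<t<1$ each solution satisfies $t^{\sum z_gy_g-6-3\sum z_g}\ge1$. Summing over all $y\in\bZ_{\ge0}^{J_c}$ we obtain
\begin{equation}\label{eq_M}
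M(G)\le t^{-6}\prod_{g\in J_c}\frac{t^{-3z_g}}{1-t^{z_g}}.
\end{equation}
With $t=1/2$ this gives $\log M(G)=O(k)$.

\subsection{Non-compact divisors}

\begin{proposition}\label{prop_count}
Let $I\subset J_n$. Let $D_1,\ldots,D_N$ be movable classes in the span of the $E_g$ with $g\in J_c\cup I$, no two of which lie in a common chamber. Then $N\le M(G)\,|G|^{O(|I|)}$. In particular,
$$N(G)\le M(G)\,|G|^{O(b)}.$$
\end{proposition}

\begin{proof}
Put $\ell=6+3dr$, so that $0\le y_g\le\ell$ in~\eqref{eq_y}. Suppose that $\beta_H(X)\cdot E_g\ne0$ for some $g\in J_c$. Crossing $H$ changes $y_g$ by at least $n_H$, so $n_H\le\ell$.

Define $c'$ as in Lemma~\ref{lemma_minimum} with $n'_H=\min(n_H,\ell)$. By the previous remark and~\eqref{eq_zonotope}, $c'(X)$ agrees with $c(X)$ on the compact divisors. So its restriction to them takes at most $M(G)$ values. Every other coordinate of $c'(X)-c_0$ is an integer of absolute value at most $12|G|\cdot\ell\cdot|\cA|\le|G|^{O(1)}$, by Theorem~\ref{thm_polynomial}.

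Choose $X_i$ with $D_i\in\Nef(X_i)$. If $c'(X_i)$ and $c'(X_j)$ agree on all $E_g$ with $g\in J_c\cup I$, then they agree on $D_i$. By Lemma~\ref{lemma_minimum} the class $D_i$ is then nef on $X_j$, so $i=j$. This proves the first claim. For the second take $I=J_n$ and one ample class on each resolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
If $G$ is not monomial, then $b\le d$ and Proposition~\ref{prop_count} suffices.

Let $G$ be monomial, and let $\wh\Delta$ be the triangle with vertices $4e_i-(1,1,1)$. It is a $K$-invariant lattice triangle containing $\Delta$ in its interior. We have $U_{\wh\Delta}=\bC^3/\wh A$ for a diagonal group $\wh A$ of order $16|A|$. The lifts of the elements of $K$ to this $\bC^3$ form a monomial group $\wh G$ of order $16|G|$. They preserve the volume form, so $\wh G\subset\SL(3,\bC)$. Put $\wh Y=\bC^3/\wh G$.

Give height 0 to the vertices of $\Delta$ and height 1 to those of $\wh\Delta$. This subdivides $\wh\Delta$ into $\Delta$ and three trapezoids, and defines a partial resolution $Y'\to\wh Y$. It is an isomorphism outside the origin, because the sides of $\wh\Delta$ are not subdivided. The variety $Y=U_\Delta/K$ is an open subset of $Y'$, and $Y\setminus(T/K)$ is mapped to the origin of $\wh Y$. Since $\wh Y$ is $\bQ$-factorial, there is an ample Cartier divisor $P$ on $Y'$ supported over the origin.

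Let $X$ be a resolution of $Y$. As $Y$ is $\bQ$-factorial, $X$ is the blow-up of an ideal with zero set $\Sing Y$. Extend it to an ideal sheaf $\cI$ on $Y'$ whose zero set is the closure of $\Sing Y$. Lemma~\ref{lemma_extension}, applied to $\wh G$ and $U=Y$, gives a movable class $D_X=nP-Z(\cI)$. If $D_X$ is nef on a resolution $\wh X$ of $\wh Y$, then the part of $\wh X$ over $Y$ maps crepantly to the smooth variety $X$, so it equals $X$. Therefore no two of the classes $D_X$ lie in a common chamber.

Away from the origin of $\wh Y$, the zero set of $\cI$ is the singular locus of $T/K$. So a non-compact exceptional divisor can occur in $D_X$ only if it lies over a line meeting the torus. By Lemma~\ref{lemma_groups}(3) for $\wh G$, there are at most $d$ such divisors. Proposition~\ref{prop_count} for $\wh G$ now gives
$$N(G)\le M(\wh G)\,|\wh G|^{O(1)}.$$
Since $k(\wh G)\le|\wh G|\le16dk$, the theorem follows.
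\end{proof}

\section{Reducible representations}\label{section_reducible}

\begin{theorem}\label{thm_reducible}
There are absolute constants $a_1,a_2>0$ such that $\log N(G)\ge a_1k-a_2$ for every non-special $G$ acting reducibly on $\bC^3$.
\end{theorem}

We construct the resolutions from triangulations of strips. Let $S$ be a set of lattice points lying on consecutive parallel lattice lines, with $n_j\ge1$ consecutive points on the $j$-th line. A \textbf{strip triangulation} of $S$ is a choice of a unimodular triangulation of each trapezoid spanned by two adjacent rows. Their number is
$$t(S)=\prod_j\binom{n_j+n_{j+1}-2}{n_j-1}.$$

Every strip triangulation is a part of the subdivision defined by some height function on $S$, cf.\ \cite[Sect.~3.1]{KaibelZiegler}. Indeed, take heights which are strictly convex on each row. The triangulation of a trapezoid is then determined by the way in which the slopes on its two rows interleave, and any interleavings can be achieved by choosing the slopes row after row. Adding a large multiple of $j^2$ on the $j$-th row makes the function convex across the rows.

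Let $Q$ be a convex polygon and $u$ an affine function mapping the set of lattice points of the plane onto $\bZ$. Let $\lambda_j$ be the lattice length of $Q\cap\{u=j\}$. Take for $S$ the lattice points of $Q$ in the rows with $\lambda_j\ge1$. These rows are consecutive, and $n_j\ge\lambda_j-1$. Since $\binom{a+a'}{a}\ge2^{\min(a,a')}$, we get
\begin{equation}\label{eq_strips}
\log_2t(S)\ge\sum_j\big(\min(\lambda_j,\lambda_{j+1})-2\big),
\end{equation}
where the sum may be taken over any set of indices.

\begin{lemma}\label{lemma_lower}
Let $G$ be monomial, and let $\Omega\subset\Delta$ be a maximal domain of linearity of a $K$-invariant convex piecewise linear function $\varphi$. Let $S\subset\Omega$ be a set of rows as above, such that the $K$-orbit of each $s\in S$ meets $\Omega$ only in $s$. Then $N(G)\ge t(S)$.
\end{lemma}

\begin{proof}
Take a strip triangulation with a height function $\psi$, and extend $\psi$ invariantly to $KS$. Assign the heights $\varphi+\eps\psi$ to the points of $KS$, and $\varphi+1$ to the vertices of $\Delta$ outside $KS$. For $\eps=0$ the points of $S$ form a face of the lower convex hull. So for small $\eps>0$ we get a $K$-invariant subdivision $\Sigma$ containing all the chosen triangles. Let $X$ be a resolution dominating $U_\Sigma/K$.

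An element of $K$ preserving a chosen triangle $\tau$ fixes its vertices, so it is trivial. Hence the quotient map is \'etale at the torus fixed point of $\tau$. Its image is a smooth point of $U_\Sigma/K$, and $X\to U_\Sigma/K$ is an isomorphism near it. For a rational point $v$ in the interior of $\tau$, this point is the centre on $X$ of the monomial valuation with weights $v$. It lies on the divisor corresponding to $s\in S$ if and only if $s$ is a vertex of $\tau$. Thus $X$ determines the strip triangulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_reducible}]
Since $k\le|G|$, it suffices to bound $\log N(G)$ below by an increasing linear function of $|G|$. There are three cases.

\emph{Abelian groups.} Here $G=A$ and we take $\Omega=Q=\Delta$. By Minkowski's theorem there is a function $u$ as above with $|u(e_i)-u(e_3)|\le\sqrt{|A|}$ for $i=1,2$. Normalize it so that its values at the vertices are $0\le h\le w$; then $w\le2\sqrt{|A|}$.

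If $w=1$, then some coordinate $v_i$ is integral on $\Lambda$, so $G$ is conjugate into $\SL(2,\bC)$. If $w=2$ and $h=1$, then some difference $v_i-v_j$ is integral on $\Lambda$, so $G$ acts by scalars on a coordinate plane. Both cases are special.

The length of the slice $u=j$ is a concave piecewise linear function of $j$, with integral break points and maximum $|A|/w$. Hence
$$\sum_{j=0}^{w-1}\min(\lambda_j,\lambda_{j+1})=\frac{|A|}2-\frac12\sum_{j=0}^{w-1}|\lambda_j-\lambda_{j+1}|.$$
This is at least $|A|/2-|A|/w\ge|A|/6$ if $w\ge3$. It equals $|A|/4$ if $w=2$ and $h\ne1$. By~\eqref{eq_strips} and Lemma~\ref{lemma_lower}, $\log_2N(G)\ge|A|/6-4\sqrt{|A|}$.

\emph{Non-abelian monomial groups.} Here we may assume that $K$ has order 2 and exchanges the first two axes. Take $\varphi=|v_1-v_2|$ and $\Omega=Q=\Delta\cap\{v_1\ge v_2\}$. Let $p$ and $q$ be the orders of the characters by which $A$ acts on $x/y$ and on $z$. Since $G$ is not abelian, $p\ge2$.

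Suppose that $q=1$, and let $g\in G\setminus A$ act on the $(x,y)$-plane with determinant $\delta$. Then $g^2\in A$ acts on this plane as the scalar $-\delta$, so $\delta=\pm1$. If $\delta=1$, then $G\subset\SL(2,\bC)$. If $\delta=-1$, then $G$ is conjugate to a dihedral subgroup of $\SO(3)$. Thus $q\ge2$.

If $a\in A$ and $a'$ is its conjugate under $K$, then $a/a'$ acts trivially on $z$ and $aa'$ acts trivially on $x/y$. It follows that the image of $A$ in $\mu_p\times\mu_q$ contains all squares, so $pq\le4|A|$. Put $w=\min(p,q)$, so that $2\le w\le2\sqrt{|A|}$. Take $u=p(v_1-v_2)$ if $w=p$, and $u=qv_3$ otherwise. Then $u$ vanishes on one side of the triangle $\Omega$ and equals $w$ at the opposite vertex. Therefore $\lambda_j=(1-j/w)|A|/(2w)$, and
$$\log_2N(G)\ge\sum_{j=1}^w(\lambda_j-2)\ge|A|/8-4\sqrt{|A|}.$$

\emph{Reducible polyhedral groups.} Let $G_0\subset G$ be the subgroup of matrices $\diag(s,s,s^{-2})$. Its order $n$ is at least $|G|/60$, and we may assume $n\ge6$. Choose coordinates in which an element of order 3 of $G/G_0$ is diagonal. The stabilizer $A\subset G$ of the point $\{x=0\}\in\bP^1$ is then diagonal, and $[A:G_0]=3$. We use the lattice of $A$.

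Put $a=\lfloor n/2\rfloor$ and $v_0=(a/n,a/n,1-2a/n)$. The monomial valuation with weights $v_0$ is $G$-invariant. So the star subdivision of $\Delta$ at $v_0$ defines a $G$-equivariant projective crepant morphism $W\to\bC^3/G_0$, and a partial resolution $Y'=W/G$. The map $[x:y]$ to $\bP^1$ is regular exactly on the union $W^\circ$ of the charts of the triangles $Q=(e_1,v_0,e_3)$ and $(e_2,v_0,e_3)$. Let $F\subset W^\circ/A$ be the image of the fibre over $\{x=0\}$. It is the toric divisor of $e_1$, and it lies in $U_Q$. An element of $G$ which maps some point of this fibre into the fibre belongs to $A$. Hence $W^\circ/A\to W^\circ/G$ is \'etale along $F$ and injective on $F$, and it identifies the formal neighbourhoods of $F$ and of its image.

Take $u=3(v_1-v_2)$. On $Q$ we have $\lambda_0=a$, $\lambda_1=2a/3$ and $\lambda_2=a/3$. Let $S$ consist of the rows $u=1$ and $u=2$, so that $\log_2t(S)\ge a/3-2$. Giving large heights to the vertices of $Q$, we extend any strip triangulation of $S$ to a subdivision of $Q$ which does not subdivide the side $u=0$. Since $U_Q$ is $\bQ$-factorial, the resulting toric morphism is the blow-up of an ideal with zero set in $F$. This ideal descends to $U=W^\circ/G$ and extends to $Y'$.

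Lemma~\ref{lemma_extension} gives a resolution $X$ which over $U$ dominates the blow-up. So $X$ is isomorphic to the blow-up near the smooth points given by the chosen triangles. As in Lemma~\ref{lemma_lower}, $X$ determines these triangles. Hence $\log_2N(G)\ge\lfloor n/2\rfloor/3-2$.
\end{proof}

\section{Irreducible representations}\label{section_irreducible}

For irreducible groups the lattice has no short direction, and almost all exceptional divisors are compact. This makes both estimates explicit.

\begin{theorem}\label{thm_irreducible}
If $G$ acts irreducibly on $\bC^3$, then
$$k\log2-O(\sqrt k\log k)\ \le\ \log N(G)\ \le\ k\log\frac{16}{3\sqrt3}+O(\sqrt k\log k).$$
\end{theorem}

The primitive groups are absorbed by the error term. So we assume that $G$ is monomial and $K$ is $\bZ_3$ or $S_3$. The lattice in the plane of $\Delta$ is invariant under a rotation of order 3, hence it is hexagonal. We scale the Euclidean metric so that its shortest vectors have length~1. Then $\Delta$ is an equilateral triangle with side $\sqrt{|A|}$. Put $z_0=1$ if $K=\bZ_3$ and $z_0=2$ if $K=S_3$.

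\begin{lemma}\label{lemma_hexagonal}
We have $k=|A|/|K|+O(\sqrt k)$, $b=O(\sqrt k)$ and $r=k/2+O(\sqrt k)$. Moreover, $z_g=z_0$ for all but $O(\sqrt k)$ classes $g\in J_c$.
\end{lemma}

\begin{proof}
Recall from Lemma~\ref{lemma_groups} that $k$ and $|A|$ differ by a bounded factor. A 3-cycle centralizes at most three elements of $A$. A transposition centralizes $O(\sqrt k)$ elements, since each nontrivial one, or its inverse, gives a lattice point on a median of $\Delta$. The number of $A$-conjugacy classes in a coset of $A$ is the order of the corresponding centralizer. So there are $O(\sqrt k)$ classes outside $A$, and $K$ acts freely on all but $O(\sqrt k)$ elements of $A$. This gives the formula for $k$. The classes of $J_n$ contained in $A$ come from lattice points on the boundary of $\Delta$, so $b=O(\sqrt k)$. The formula for $r$ follows from~\eqref{eq_classes}.

Let $g\in A$ correspond to an interior lattice point $v$ of $\Delta$. The group $G$ acts on $xyz$ by the sign character of $K$, so $(xyz)^{z_0}\in R$ and $z_g\le z_0$. It remains to consider the case $K=S_3$ and $z_g=1$. Then some $G$-invariant contains an $A$-invariant monomial with exponent vector $\alpha$ such that $\langle\alpha,v\rangle=1$. This monomial is not $xyz$, on which $G$ acts by the sign. So $\langle\alpha,\cdot\rangle$ is a nonconstant affine function on the plane. It is integral on the hexagonal lattice, hence its gradient has length at least~1. It is also nonnegative on $\Delta$. Thus $v$ lies within distance 1 of the boundary of $\Delta$, and there are $O(\sqrt k)$ such points.
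\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_irreducible}]
In~\eqref{eq_M} choose $t$ with $t^{z_0}=3/4$. The factors with $z_g=z_0$ are equal to $4(4/3)^3=256/27$, and the other factors are bounded. By Lemma~\ref{lemma_hexagonal},
$$\log M(G)\le\frac k2\log\frac{256}{27}+O(\sqrt k).$$
The upper bound follows from Proposition~\ref{prop_count}, since $b=O(\sqrt k)$.

For the lower bound take $\varphi=-\min v_i$ if $K=\bZ_3$, and $\varphi=\max v_i-\min v_i$ if $K=S_3$. A maximal domain of linearity $\Omega$ is a triangle, and it is a fundamental domain for $K$. Its area is $|A|/(2|K|)=k/2+O(\sqrt k)$. Let $Q$ be a triangle in the interior of $\Omega$ whose area is smaller by at most~1. Let $S$ be the set of rows of $Q$ parallel to a shortest lattice vector, as in~\eqref{eq_strips}. Lemma~\ref{lemma_lower} applies to $S$.

There are $O(\sqrt k)$ rows, and their lengths form a unimodal sequence bounded by $O(\sqrt k)$. Hence the numbers $m_j=\min(n_j,n_{j+1})-1$ add up to $k/2+O(\sqrt k)$. Therefore
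$$N(G)\ge t(S)\ge\prod_j\binom{2m_j}{m_j}\ge\prod_j\frac{4^{m_j}}{2m_j+1}\ge2^{\,k-O(\sqrt k\log k)},$$
which completes the proof.
\end{proof}

This proves~\eqref{eq_irr}. Combining Theorems~\ref{thm_upper}, \ref{thm_reducible} and~\ref{thm_irreducible}, we obtain~\eqref{eq_main}.

\begin{corollary}\label{cor_main}
There are absolute constants $a_1,a_2>0$ such that
$$a_1k(G)-a_2\le\log N(G)\le a_2k(G)$$
for every finite group $G\subset\SL(3,\bC)$ which is not special. In particular, for each $n$ only finitely many non-special groups, up to conjugacy, satisfy $N(G)\le n$.
\end{corollary}

\end{document}
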